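\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\fA}{\mathcal{A}}
\newcommand{\fM}{\mathcal{M}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp mixed-norm averaging lemmas for velocities on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal Sobolev regularity of velocity averages for the damped transport equation with velocities on $\bbS^{d-1}$ and source in $L^p_{t,x}L^q_\omega$, for all $d\geq2$ and $1\leq p,q\leq\infty$. We also find, up to its boundary, the full range of such estimates in the hyperbolic scale, which measures regularity by the distance to the light cone.
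\end{abstract}

\section{Introduction}

This article concerns the smoothing effect of velocity averaging for particles that travel at unit speed. Let $d\geq2$ and consider the equation of radiative transfer with unit absorption,
\begin{align}\label{equation}
(\partial_t+\omega\cdot\nabla_x+1)f=S,\qquad z=(t,x)\in\R\times\R^d,\quad\omega\in\bbS^{d-1}.
\end{align}
Writing $\Gamma_\omega:=(1,\omega)$, the average of its tempered solution is
\begin{align*}
\fA S(z):=\int_{\bbS^{d-1}}\int_0^\infty e^{-r}S(z-r\Gamma_\omega,\omega)\,dr\,d\omega,
\end{align*}
where $d\omega$ is normalized surface measure. We ask how smooth $\fA S$ must be when $S$ belongs to $L^pL^q:=L^p(\R^{1+d};L^q(\bbS^{d-1}))$.

Some background is in order. When the velocities fill an open set, averages gain half a derivative in $L^2$ \cite{GLPS}, and interpolation leads to a gain of $\min\{\frac1p,\frac1{p'}\}$ in $L^p$ \cite{DLM}. Different exponents for position and velocity were studied by Westdickenberg \cite{West}, Jabin and Vega \cite{JV}, and Ars\'enio and Masmoudi \cite{AM}. The last paper asks for which $p$ the full $L^2$ gain survives in $L^pL^2$, and it points out the resemblance of this question to the Bochner--Riesz, restriction, and local smoothing problems.

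For velocities on the sphere, the light cone enters. The symbol $\tau+\omega\cdot\xi$ has a degenerate zero in $\omega$ exactly when $|\tau|=|\xi|$, and for $d=2$ the gain in $L^2$ drops to $\frac14$. Bournaveas and Perthame \cite{BP} recovered the missing regularity in hyperbolic Sobolev spaces, and Bournaveas and Guti\'errez \cite{BG} developed this $L^2$ theory in all dimensions. Bennett, Bez, Guti\'errez, and Lee \cite{BBGL} treated the initial value problem and connected it with the cone multiplier and with decoupling. For $p=q$, closely related estimates for restricted X-ray transforms are due to Pramanik and Seeger \cite{PS}. As far as we know, the optimal exponents in mixed norms have not been determined in any dimension, in either the ordinary or the hyperbolic scale.

To state our results, we set $n:=d-1$ and
\begin{align*}
\alpha(p,q)&:=\min\Big\{\frac12,\ \frac1{q'},\ \frac2{p'},\ \frac1p,\ \frac dp-\frac nq\Big\},\\
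\gamma(p,q)&:=\min\Big\{\frac n4,\ \frac n{2q'},\ \frac d{2p'},\ \frac{d+1}{2p},\ \frac dp-\frac n{2q}\Big\},\\
\mu(p)&:=\max\Big\{0,\ d\,\Big|\frac1p-\frac12\Big|-\frac12\Big\}.
\end{align*}
The exponent $\alpha$ governs frequencies far from the cone, $\gamma$ governs those near it, and $\mu$ is the critical index of the cone multiplier. We write $W^{s,p}$ for the Bessel potential space on $\R^{1+d}$.

\begin{theorem}\label{isotropic}
Let $1\leq p,q\leq\infty$. The operator $\fA\colon L^pL^q\to W^{s,p}$ is bounded if $s<\min\{\alpha,\gamma\}$ and unbounded if $s>\min\{\alpha,\gamma\}$.
\end{theorem}

We use the Besov form of the hyperbolic spaces. Let $\Pi_R$, for dyadic $R\geq1$, be the inhomogeneous Littlewood--Paley projections in $\zeta=(\tau,\xi)$. Fix $\eta\in C_c^\infty(-\frac1{50},\frac1{50})$ equal to $1$ near $0$. Given $R$, put $\eta_M(\zeta):=\eta((|\tau|-|\xi|)/M)$ for dyadic $1\leq M<R$, as well as $\eta_R:=1$ and $\eta_{1/2}:=0$. Then $\Pi_{R,M}:=\Pi_R(\eta_M-\eta_{M/2})(D)$ localizes to $1+|\zeta|\sim R$ and $1+\big||\tau|-|\xi|\big|\sim M$, and we define
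\begin{align*}
\|\rho\|_{B_p^{s,\beta}}:=\sum_{1\leq M\leq R}R^sM^\beta\|\Pi_{R,M}\rho\|_p.
\end{align*}

\begin{theorem}\label{hyperbolic}
Let $1\leq p,q\leq\infty$. The operator $\fA\colon L^pL^q\to B_p^{s,\beta}$ is bounded if
\begin{align*}
s+\beta<\alpha(p,q),\qquad s<\gamma(p,q),\qquad s<1-\mu(p),
\end{align*}
and unbounded if any one of these inequalities is strictly reversed.
\end{theorem}

Taking $S=f+g$, the positive statements become averaging lemmas of the usual kind for $(\partial_t+\omega\cdot\nabla_x)f=g$ with $f,g\in L^pL^q$. The case $q=2$ of Theorem \ref{isotropic} answers the question of \cite{AM} for the equation \eqref{equation}. The optimal gain equals the $L^2$ gain, which is $\frac14$ for $d=2$ and $\frac12$ otherwise, precisely when
\begin{align*}
\tfrac43\leq p\leq\tfrac83\quad(d=2),\qquad\tfrac32\leq p\leq2\quad(d=3),\qquad\tfrac43\leq p\leq2\quad(d\geq4).
\end{align*}
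In particular, this range is smallest in three dimensions. The third condition in Theorem \ref{hyperbolic} is the cost of cutting close to the cone, which is why it is absent from Theorem \ref{isotropic}.

For $d\geq3$, our positive results rely on the recent preprints \cite{OpenAI} and \cite{Temur} on local smoothing and the cone square function; the statements we use are recorded in Section \ref{tools}. For $d=2$, all inputs are published.

Here is the plan. Section \ref{negative} contains the counterexamples. In Section \ref{tools}, we list the known estimates for the cone and deduce a maximal inequality for planks. In Section \ref{pieces}, we bound the dyadic pieces of $\fA$ at ten pairs of exponents and interpolate. These bounds are summed in Section \ref{summing} to give Theorem \ref{isotropic}, and they are combined with the cone multiplier in Section \ref{multiplier} to give Theorem \ref{hyperbolic}. Section \ref{remarks} describes what is left open.

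\medskip
{\bf Notation.} Implicit constants may depend on $d$, the exponents, and fixed cutoff functions, and $c$ denotes a small positive constant. The spectrum of a function is the support of its Fourier transform in $z$ or $x$. Given a direction $\omega$, we write $x^\perp$ and $\xi^\perp$ for the components orthogonal to $\omega$. Finally, $p_0:=\frac{2d}{d-1}$ and $p_1:=\frac{2(d+1)}{d-1}$.

\section{Optimality of the exponents}\label{negative}

The examples in this section are variants of the familiar plane wave, focusing, bush, and lattice examples.

\begin{proposition}\label{necessity}
If $\fA\colon L^pL^q\to B^{s,\beta}_p$ is bounded, then $s+\beta\leq\alpha$, $s\leq\gamma$, and $s\leq1-\mu$. If $\fA\colon L^pL^q\to W^{s,p}$ is bounded, then $s\leq\min\{\alpha,\gamma\}$.
\end{proposition}

\begin{proof}
In the second case, set $\beta:=0$. Let $R$ be large and dyadic, and consider the rescaled average
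\begin{align*}
\rho(z):=R^{-1}\int_{\bbS^n}\int_0^\infty e^{-r/R}S(z-r\Gamma_\omega,\omega)\,dr\,d\omega.
\end{align*}
Under either hypothesis,
\begin{align}\label{test}
\|\rho\|_p\lesssim R^{-s}M^{-\beta}\|S\|_{L^pL^q}
\end{align}
if the spectrum of $S$ lies where $|\zeta|\sim1$ and $1+R\big||\tau|-|\xi|\big|\sim M$. For arbitrary $S$, the same bound holds for $|\langle\rho,h\rangle|/\|h\|_{p'}$ if the spectrum of $h$ lies there.

Fix positive Schwartz functions $\phi_0$ on $\R$ and $\psi$ on $\R^d$ with spectra in the ball of radius $\frac1{10}$, and let $\phi(t):=t^{2d}\phi_0(t)$. If $1\leq\ell\leq R$ and
\begin{align*}
S(t,x,\omega)=\phi(t/\ell)u_\omega(x-t\omega),\qquad\text{then}\qquad\rho(t,x)=\Theta(t)\int u_\omega(x-t\omega)\,d\omega,
\end{align*}
where $0\leq\Theta\lesssim\ell/R$ everywhere and $\Theta\sim\ell/R$ on $[0,R]$. On the spectrum of $S(\cdot,\omega)$ we have $|\tau+\omega\cdot\xi|\leq\frac1{10\ell}$. When $\rho=\sum_j\pm\rho_j$, Khintchine's inequality provides signs for which $\|\rho\|_p\gtrsim\|(\sum_j|\rho_j|^2)^{1/2}\|_p$. Put $B:=\{0\leq t\leq R,\ |x|\leq R\}$.

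\emph{Examples away from the cone.} Divide the zone $Z:=\{|\omega_1|\leq\frac14\}$ into bands $Z_j$ on which $\omega_1$ varies by $R^{-1}$. There are $\sim R$ bands, each of measure $\sim R^{-1}$. We take $u_\omega=0$ off $Z$, and \eqref{test} will apply with $M=R$.

First let $\ell=R$ and $u_\omega(x)=c_je^{ix_1}\psi(x/R)$ on $Z_j$, with $|c_j|\leq1$. Then $\|S\|_{L^pL^q}\lesssim R^{(d+1)/p}R^{-1/q}\|c_j\|_{\ell^q}$, and the contribution of $Z_j$ to $\rho$ has modulus $\sim|c_j|R^{-1}$ on $B$. A single band gives $s+\beta\leq\frac1{q'}$, and random signs give $s+\beta\leq\frac12$. If every $c_j$ equals $1$, then $|\rho|\gtrsim1$ on $B\cap\{t\leq1\}$, whence $s+\beta\leq\frac1p$.

Next let $\ell=R$ and $u_\omega(x)=e^{ix_1}\psi(x)$ on $Z$. Then $|\rho|\gtrsim1$ for $0\leq t\leq c$ and $|x|\leq c$, while
\begin{align*}
\|S(z,\cdot)\|_q\lesssim\phi(t/R)(1+|t|)^{-n/q}\big(1+\big||x|-|t|\big|\big)^{-10d}.
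\end{align*}
Since $\phi$ vanishes to order $2d$ at $0$, we get $\|S\|_{L^pL^q}\lesssim R^{d/p-n/q}$, and so $s+\beta\leq\frac dp-\frac nq$.

Lastly, let $\ell=1$ and $u_\omega(x)=\pm e^{ix_1}\psi(x_1,x_2/R,\dots,x_d/R)$, with one sign for each band. Now $\|S\|_{L^pL^q}\lesssim R^{n/p}$. The contribution of $Z_j$ has modulus $\gtrsim R^{-2}$ on $B\cap\{|x_1-t\omega_1|\leq1\}$ for any $\omega\in Z_j$, and these slabs cover a fixed proportion of $B$. For suitable signs, $\|\rho\|_p\gtrsim R^{-2+(d+1)/p}$, and therefore $s+\beta\leq\frac2{p'}$.

\emph{Examples near the cone.} Let $v_j$ run through the $\sim R^{n/2}$ points of $R^{-1/2}\Z^n$ in the unit ball, and set
\begin{align*}
\xi_j:=\big(v_j,\tfrac12(1-|v_j|^2)\big),\qquad|\xi_j|=\tfrac12(1+|v_j|^2),\qquad\omega_j:=\xi_j/|\xi_j|.
\end{align*}
The caps $C_j$ of radius $cR^{-1/2}$ about $\omega_j$ are disjoint. We take $u_\omega=0$ off these caps and use \eqref{test} with $M=1$. For $\omega\in C_j$,
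\begin{align}\label{phase}
\xi_j\cdot(x-t\omega)=\xi_j\cdot x-t|\xi_j|+O(c^2|t|/R).
\end{align}

First let $\ell=R$ and $u_\omega(x)=c_je^{i\xi_j\cdot x}\psi(x/R)$ on $C_j$. Each cap contributes a term of modulus $\sim|c_j|R^{-n/2}$ on $B$. As before, a single cap gives $s\leq\frac n{2q'}$ and random signs give $s\leq\frac n4$. Now take all $c_j=1$ and write $x=(x',x_d)$. We have
\begin{align*}
\xi_j\cdot x-t|\xi_j|=x'\cdot v_j+\tfrac12(x_d-t)-\tfrac12(x_d+t)|v_j|^2.
\end{align*}
Thus $|\rho|\gtrsim1$ at those points of $B$ where $|x_d+t|\leq c$ and $x'$ is within $c$ of $2\pi R^{1/2}\Z^n$. They form a set of measure $\sim R^{(d+1)/2}$, and it follows that $s\leq\frac{d+1}{2p}$.

Next let $\ell=R$ and $u_\omega(x)=e^{i\xi_j\cdot x}\psi((x\cdot\omega_j)\omega_j+R^{-1/2}x^\perp)$ on $C_j$, with $x^\perp$ taken relative to $\omega_j$. Again $|\rho|\gtrsim1$ for $0\leq t\leq c$ and $|x|\leq c$. For $\omega\in C_j$,
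\begin{align*}
|S|\lesssim W_j:=|t/R|^{2d}\big(1+|t|/R+|x\cdot\omega_j-t|+R^{-1/2}|x^\perp|\big)^{-10d}.
\end{align*}
A ball of radius $R^{1/2}$ contains $O((1+R/|t|)^n)$ of the points $t\omega_j$, so $\sum_jW_j\lesssim1$. Moreover, $\sum_j\|W_j\|_1\lesssim R^d$. Hence $\|S\|_{L^pL^q}\lesssim R^{-n/(2q)}\|\sum_jW_j\|_p\lesssim R^{d/p-n/(2q)}$, and $s\leq\frac dp-\frac n{2q}$.

Lastly, let $\ell=R^{1/2}$ and $u_\omega(x)=\pm e^{i\xi_j\cdot x}\psi(R^{-1/2}x)$ on $C_j$, so that $\|S\|_{L^pL^q}\lesssim R^{(d+1)/(2p)}$. With the same signs, we test against
\begin{align*}
h(t,x):=\phi(t/R)\sum_j\pm e^{i\xi_j\cdot(x-t\omega_j)}\psi\big(R^{-1/2}(x-t\omega_j)\big),
\end{align*}
whose spectrum is within $O(R^{-1})$ of the cone. The preceding count gives $\|h\|_\infty\lesssim1$, and $\|h\|_1\lesssim R^{d+1/2}$. Averaging over the signs leaves only the diagonal terms in $\langle\rho,h\rangle$. By \eqref{phase}, their sum has real part $\gtrsim R^{-1/2}R^{1+d/2}$ once $c$ is fixed sufficiently small. Therefore
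\begin{align*}
R^{\frac{d+1}2}\lesssim R^{-s}R^{\frac{d+1}{2p}}R^{\frac{2d+1}{2p'}},
\end{align*}
that is, $s\leq\frac d{2p'}$. We have now shown that $s+\beta\leq\alpha$ and $s\leq\gamma$.

\emph{The cone multiplier.} Assume the bound into $B^{s,\beta}_p$. Take $S(z,\omega)=h(z)\chi_{\{\omega_1\geq1/2\}}$, with the spectrum of $h$ near $(1,e_1)$. Then $\rho=R^{-1}m(D)h$, where
\begin{align*}
m(\zeta):=\int_{\omega_1\geq1/2}(R^{-1}+i\zeta\cdot\Gamma_\omega)^{-1}d\omega.
\end{align*}
Near $(1,e_1)$, both $m$ and $1/m$ are smooth, uniformly in $R$. Consequently, for a bump function $\varphi$ supported near $e_1$, the multiplier $\eta(R(\tau-|\xi|))\varphi(\xi)$ has norm $O(R^{1-s})$ on $L^p$, and by duality on $L^{p'}$. Its norm is at least its supremum, so $s\leq1$. By stationary phase, its kernel has modulus $\gtrsim R^{-1-n/2}$ on a subset of $\{t\sim cR,\ ||x|-t|\leq c\}$ of measure $\sim R^d$. Testing on a fixed Schwartz function in $L^{\min\{p,p'\}}$ now yields $d|\frac1p-\frac12|-\frac12\leq1-s$.
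\end{proof}

\section{Estimates for the cone and a maximal inequality}\label{tools}

We use four known results. In each, $\varepsilon>0$ is arbitrary.

\emph{Local smoothing} (\cite{GWZ} for $d=2$; \cite[Theorem 1.2]{OpenAI} in general, see also the exposition \cite{Wang}). If $v$ has spectrum in $\{|\xi|\sim\Lambda\}$ with $\Lambda\geq1$, then
\begin{align}\label{LS}
\|e^{\pm it\sqrt{-\Delta}}v\|_{L^{p_0}([1,2]\times\R^d)}\lesssim_\varepsilon\Lambda^\varepsilon\|v\|_{p_0}.
\end{align}

\emph{The square function estimate} (\cite{GWZ} for $d=2$; in general \cite[Theorem 1]{Temur}, where it is deduced from results of \cite{OpenAI}) and \emph{decoupling} (\cite[Theorem 1.2]{BD}). Let the points $\omega_j\in\bbS^n$ be $\gtrsim\theta$-separated, and let $F_j$ have spectrum in the sector where $|\xi|\sim1$, $|\xi/|\xi|-\omega_j|\lesssim\theta$, and $|\tau-|\xi||\lesssim\theta^2$. Then
\begin{align}
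\Big\|\sum_jF_j\Big\|_{p_0}&\lesssim_\varepsilon\theta^{-\varepsilon}\Big\|\Big(\sum_j|F_j|^2\Big)^{1/2}\Big\|_{p_0},\label{SF}\\
\Big\|\sum_jF_j\Big\|_{p_1}&\lesssim_\varepsilon\theta^{-\varepsilon}\Big(\sum_j\|F_j\|_{p_1}^2\Big)^{1/2}.\label{DEC}
\end{align}

\emph{The plate maximal theorem} (\cite[Theorem C]{DP}). The maximal average over centered plates in $\R^d$ with radius $1$, thickness $\theta\leq1$, and arbitrary orientation has norm $O_\varepsilon(\theta^{-\varepsilon})$ on $L^2$. By interpolation with $L^\infty$, the same is true on $L^d$.

For $L\geq1$ and $L^{-1/2}\leq\theta\leq1$, define the planks
\begin{align*}
P_\omega:=\{(t,x)\colon|t|\leq L,\ |x^\perp|\leq\theta^{-1},\ |x\cdot\omega-t|\leq1\},
\end{align*}
and let $\fM w(z)$ be the supremum over $\omega$ of the average of $|w|$ on $z+P_\omega$. The following bound comes from \eqref{LS} by the standard randomization of wave packets. For $d=2$, estimates of this kind go back to \cite{MSS}.

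\begin{lemma}\label{maximal}
We have $\|\fM w\|_d\lesssim_\varepsilon L^\varepsilon\|w\|_d$. The same bound holds if all the planks are dilated by a common factor.
\end{lemma}

\begin{proof}
The second claim follows from the first by scaling. The average over $P_\omega$ is dominated by an average over the tube $\{|t|\leq L,\ |x-t\omega|\leq1\}$ composed with a spatial average over a plate of radius $2\theta^{-1}$ and thickness $4$. In view of the plate maximal theorem, it suffices to treat the tubes.

Choose a direction $\omega_j$ for each $j\in\Z^d$, and put $T_j:=\{|t|\leq L,\ |x-j-t\omega_j|\leq2d\}$. We claim that
\begin{align}\label{tubes}
\Big\|\sum_jc_j\chi_{T_j}\Big\|_{d'}\lesssim_\varepsilon L^{\varepsilon+1/d'}\|c_j\|_{\ell^{d'}},\qquad c_j\geq0.
\end{align}
By duality, \eqref{tubes} bounds the $L^d(\R^d)$ norm of the tube maximal function at time $0$ by $L^{\varepsilon-1/d}\|w\|_{L^d([-L,L]\times\R^d)}$. Translating and integrating in time then proves the lemma.

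The region $|t|\leq1$ contributes acceptably to \eqref{tubes}, by bounded overlap. Let $v_j(x):=e^{i\Lambda\omega_j\cdot x}\psi(x-j)$, where $\psi$ is as in Section \ref{negative} and $\Lambda$ is a large constant times $L$. Since $|\Lambda\omega_j+\xi|=\Lambda+\omega_j\cdot\xi+O(\Lambda^{-1})$ for $|\xi|\leq1$,
\begin{align*}
|e^{-it\sqrt{-\Delta}}v_j(x)|=\psi(x-j-t\omega_j)+O(|t|/\Lambda)\gtrsim1\qquad\text{on }T_j.
\end{align*}
Apply \eqref{LS}, rescaled to each dyadic range of $1\leq|t|\leq L$, to $\sum_j\pm c_j^{1/2}v_j$. As $p_0=2d'$, Khintchine's inequality bounds the remaining part of the left side of \eqref{tubes} by $L^{\varepsilon+1/d'}\|\sum_jc_j|v_j|^2\|_{d'}$, which is acceptable.
\end{proof}

\section{Mixed-norm bounds for the dyadic pieces}\label{pieces}

We will decompose $\fA$ according to the size of $\zeta\cdot\Gamma_\omega$ and the angle between $\xi$ and $\pm\omega$. Similar decompositions relative to the cone appear in \cite{PS} and \cite{BBGL}. Fix $L\geq1$ and $L^{-1/2}\leq\theta\leq1$, and set $K:=L\theta^2$. In this section, $X\lessapprox Y$ means that $X\lesssim_\varepsilon L^\varepsilon Y$ for every $\varepsilon>0$.

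An \emph{$(L,\theta)$-family} is a measurable family of multipliers $m_\omega$, supported where
\begin{align*}
|\zeta|\sim1,\qquad|\zeta\cdot\Gamma_\omega|\lesssim L^{-1},\qquad|\xi^\perp|+L^{-1/2}\sim\theta,
\end{align*}
whose derivatives of each order in the coordinates $(L\zeta\cdot\Gamma_\omega,\ \theta^{-1}\xi^\perp,\ \xi\cdot\omega)$ are uniformly bounded. The kernel $k_\omega$ of $m_\omega$ then satisfies
\begin{align}\label{kernel}
|k_\omega|\lesssim_N|P_\omega|^{-1}\sum_{j\geq0}2^{-Nj}\chi_{2^jP_\omega}.
\end{align}
Truncating $k_\omega$ to $L^\varepsilon P_\omega$ changes it by $O_\varepsilon(L^{-10d})$ in $L^1$. For fixed $\varepsilon$, every estimate below involves only finitely many derivatives of $m_\omega$. We write
\begin{align*}
Tf:=\int m_\omega(D)f(\cdot,\omega)\,d\omega\qquad\text{and}\qquad h_\omega:=m_\omega(D)h.
\end{align*}
Let $N(a,b)$ be the norm of $h\mapsto(h_\omega)_\omega$ from $L^{1/a}$ to $L^{1/a}L^{1/b}$. By duality and reflection, $N(\frac1{p'},\frac1{q'})$ is the norm of $T\colon L^pL^q\to L^p$.

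\begin{lemma}\label{geometry}
For each $\zeta$, the set $\Omega_\zeta:=\{\omega\colon m_\omega(\zeta)\neq0\}$ has measure $O(\theta^n/K)$. Its intersection with a cap of radius $\lambda\geq(L\theta)^{-1}$ has measure $O(\min\{\lambda,\theta\}^{n-1}(L\theta)^{-1})$.
\end{lemma}

\begin{proof}
We may assume that $L$ is large and $\Omega_\zeta\neq\emptyset$, so that $|\xi|\sim1$. If $K\lesssim1$, then $\Omega_\zeta$ lies in two caps of radius $O(\theta)$, and $\theta\sim(L\theta)^{-1}$. Otherwise, the angle between $\omega\in\Omega_\zeta$ and $\xi$ has sine $\sim\theta$, and its cosine lies in an interval of length $O(L^{-1})$. In either case, $\Omega_\zeta$ is within $O((L\theta)^{-1})$ of $O(1)$ spheres of dimension $n-1$ and radius $O(\theta)$. Both bounds follow.
\end{proof}

Plancherel's theorem, \eqref{kernel}, and interpolation now show that
\begin{align}\label{basic}
N(0,0)+N(1,1)\lesssim1,\qquad N(\tfrac12,\tfrac12)\lesssim(\theta^n/K)^{1/2},\qquad N(\tfrac14,\tfrac14)\lesssim(\theta^n/K)^{1/4}.
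\end{align}
The next two lemmas raise the outer exponent in the $L^2$ bound. The first is a weighted inequality of Fefferman--Stein type, and it uses only that $h_\omega(z)$ depends on the values of $h$ near $z+P_\omega$.

\begin{lemma}\label{weighted}
We have $N(\frac1{p_0},\frac12)\lessapprox(\theta^n/K)^{1/2}$.
\end{lemma}

\begin{proof}
Write $h_\omega=\tilde k_\omega*k_\omega*h$, where $\tilde k_\omega$ also obeys \eqref{kernel}, and truncate both kernels to $P_\omega^*:=L^\varepsilon P_\omega$. Since $p_0\geq2$, Minkowski's inequality shows that the error is negligible. Let $k_\omega^\flat$ be the truncation of $k_\omega$; it still satisfies the $L^2$ bound in \eqref{basic}. By the Cauchy--Schwarz inequality and duality, it is enough to estimate
\begin{align*}
I:=\iint|k_\omega^\flat*h|^2w_\omega\,dz\,d\omega=\int_0^\infty\iint_{w_\omega(z)>y}|k^\flat_\omega*h|^2\,dz\,d\omega\,dy,
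\end{align*}
where $w\geq0$, $\|w\|_d=1$, and $w_\omega(z)$ is the average of $w$ on $z+P_\omega^*$. This reduction costs $L^{O(\varepsilon)}$.

Let $\fM^*$ be the maximal operator for the planks $2P_\omega^*$. If $w_\omega(z)>y$, then $\fM^*w>cy$ throughout $z+P_\omega^*$. In the inner integral we may therefore replace $h$ by $h\chi_{\{\fM^*w>cy\}}$. The $L^2$ bound, H\"older's inequality, and Lemma \ref{maximal} give
\begin{align*}
I\lesssim\frac{\theta^n}K\int|h|^2\fM^*w\lessapprox\frac{\theta^n}K\|h\|_{p_0}^2.&\qedhere
\end{align*}
\end{proof}

For the second, we decompose the square function in frequency, in the spirit of \cite{Cordoba} and \cite{GWZ}.

\begin{lemma}\label{four}
We have $N(\frac14,\frac12)\lessapprox\theta^{d/4}K^{-1/2}$.
\end{lemma}

\begin{proof}
For $d=2$ this is Lemma \ref{weighted}, so let $n\geq2$. Set $G:=\int|h_\omega|^2d\omega$. The function $|h_\omega|^2$ has spectrum in $\{|\zeta|\lesssim1,\ |\zeta\cdot\Gamma_\omega|\lesssim L^{-1}\}$. For dyadic $\lambda$ with $L^{-1}\lesssim\lambda\leq1$, let $\Delta_\lambda$ be the annulus $|\zeta|\sim(L\lambda)^{-1}$, or the corresponding ball if $\lambda=1$. It suffices to prove that
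\begin{align}\label{four goal}
\int_{\Delta_\lambda}|\widehat G|^2\lessapprox\theta^{n-3}L^{-2}\|h\|_4^4.
\end{align}
Because $n\geq2$, the distribution of $\omega_1$ has a bounded density. Hence
\begin{align}\label{band}
|\{\omega\colon|\zeta\cdot\Gamma_\omega|\lesssim L^{-1}\}|\lesssim\lambda\qquad\text{for }\zeta\in\Delta_\lambda.
\end{align}
If $\lambda\leq(L\theta)^{-1}$, then \eqref{band}, the Cauchy--Schwarz inequality, and \eqref{basic} bound the left side of \eqref{four goal} by
\begin{align*}
\lambda\int\|h_\omega\|_4^4\,d\omega\lesssim\lambda\theta^{n-2}L^{-1}\|h\|_4^4\leq\theta^{n-3}L^{-2}\|h\|_4^4.
\end{align*}

Suppose instead that $\lambda>(L\theta)^{-1}$. Partition $\bbS^n$ into cells $C$ of diameter $O(\lambda)$ and measure $\sim\lambda^n$, choose $\omega_C\in C$, and put $G_C:=\int_C|h_\omega|^2d\omega$. On $\Delta_\lambda$, the quantity $\zeta\cdot\Gamma_\omega$ varies by $O(L^{-1})$ over a cell. By \eqref{band}, only $O(\lambda^{1-n})$ of the functions $\widehat{G_C}$ are nonzero at a given point of $\Delta_\lambda$. Furthermore, the part of the spectrum of $G_C$ in $\Delta_\lambda$ lies in a box dual to the tube
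\begin{align*}
U_C:=\{(t,x)\colon|t|\leq L,\ x-t\omega_C\in[-L\lambda,L\lambda]^d\}.
\end{align*}
Tiling $\R^{1+d}$ by translates $U$ of $U_C$ and convolving $G_C$ with a bump adapted to $U_C$, we obtain
\begin{align}\label{envelopes}
\int_{\Delta_\lambda}|\widehat G|^2\lesssim\lambda^{1-n}\sum_C\sum_U|U|^{-1}\Big(\int_UG_C\Big)^2.
\end{align}

Let $\theta_+:=\max\{\lambda,\theta\}$ and $\theta_-:=\min\{\lambda,\theta\}$. For $\omega\in C$ and $m_\omega(\zeta)\neq0$, we have $|\xi\cdot(\omega-\omega_C)|\lesssim\lambda\theta+\lambda^2$. Thus $m_\omega$ is supported in
\begin{align*}
B_C:=\{|\zeta|\sim1,\ |\zeta\cdot\Gamma_{\omega_C}|\lesssim\lambda\theta_+,\ |\xi^\perp|\lesssim\theta_+\},
\end{align*}
with $\xi^\perp$ taken relative to $\omega_C$. Let $h^C$ be obtained from $h$ by a smooth frequency cutoff adapted to $B_C$ and equal to $1$ there, so that $h_\omega=k_\omega*h^C$ for $\omega\in C$. If $\zeta$ is in the support of this cutoff, then all $\omega\in C$ satisfy $|\zeta\cdot\Gamma_\omega|\lesssim\lambda\theta_+$ and $|\xi^\perp|\lesssim\theta_+$. In polar coordinates about $\xi$, the set of such $\omega$ is seen to have measure $O(\lambda\theta_+^{n-1})$. (If $|\xi|$ is small, then $\lambda\sim1$ and this is trivial.) The cutoffs therefore overlap $O((\theta_+/\lambda)^{n-1})$ times, and interpolation between $L^2$ and $L^\infty$ yields
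\begin{align}\label{overlap}
\sum_C\|h^C\|_4^4\lesssim(\theta_+/\lambda)^{n-1}\|h\|_4^4.
\end{align}

Since $\theta^{-1}<L\lambda$, each plank $P_\omega$ with $\omega\in C$ lies in a fixed dilate of $U_C$. After truncating $k_\omega$, the values of $h_\omega$ on $U$ depend only on those of $h^C$ on an $O(L^\varepsilon)$-fold dilate $U^*$ of $U$. The truncation error is negligible in $L^4$. By Plancherel's theorem and Lemma \ref{geometry},
\begin{align*}
\int_C\int_U|k_\omega^\flat*h^C|^2\,dz\,d\omega\lesssim\frac{\theta_-^{n-1}}{L\theta}\int_{U^*}|h^C|^2.
\end{align*}
We insert this into \eqref{envelopes}, apply the Cauchy--Schwarz inequality on each $U^*$, and use \eqref{overlap}. As $\theta_+\theta_-=\lambda\theta$, the result is
\begin{align*}
\int_{\Delta_\lambda}|\widehat G|^2\lessapprox\Big(\frac{\theta_+\theta_-^2}{\lambda^2}\Big)^{n-1}(L\theta)^{-2}\|h\|_4^4\leq\theta^{n-3}L^{-2}\|h\|_4^4.&\qedhere
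\end{align*}
\end{proof}

For $p>2$, the curvature of the cone comes into play.

\begin{lemma}\label{curved}
We have $N(\frac1{p_0'},\frac12)\lessapprox\theta^{n/2}$ and $N(\frac1{p_1'},\frac1{p_1'})\lessapprox\theta^{n/2}K^{-1/p_1}$.
\end{lemma}

\begin{proof}
Partition $\bbS^n$ into cells $C$ of diameter $O(\theta)$ and measure $\sim\theta^n$, and put $F_C:=T(f\chi_C)$. If $\theta$ is small, then $|\xi\cdot\omega|\sim1$ on the support of $m_\omega$. After splitting according to the sign of $\xi\cdot\omega$, the $F_C$ have spectra in $\theta$-sectors of one half of the cone, so \eqref{SF} and \eqref{DEC} apply to them. If $\theta\sim1$, these inequalities are trivial.

By \eqref{SF} and the Cauchy--Schwarz inequality,
\begin{align*}
\|Tf\|_{p_0}^2\lessapprox\theta^n\Big\|\int|k_\omega|*|f(\cdot,\omega)|^2d\omega\Big\|_{d'}.
\end{align*}
Pairing with a function in $L^d$ and using \eqref{kernel} and Lemma \ref{maximal}, we see that the last norm is $\lessapprox\|f\|_{L^{p_0}L^2}^2$. This is the first estimate.

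The map $f\mapsto F_C$ has norm $O((\theta^n/K)^{1/2})$ on $L^2$ and $O(\theta^n)$ on $L^\infty$. Therefore
\begin{align}\label{one cap}
\|F_C\|_{p_1}\lesssim\theta^{n/p_1'}K^{-1/p_1}\|f\chi_C\|_{L^{p_1}L^{p_1}}.
\end{align}
The second estimate follows from \eqref{DEC} and H\"older's inequality, which costs $\theta^{-n(1/2-1/p_1)}$.
\end{proof}

\begin{lemma}\label{Bernstein}
We have $N(\frac1d,0)\lessapprox1$, $N(\frac1{p_0'},0)\lessapprox K^{n/2}$, and $N(1,0)\lesssim(K/\theta)^n$.
\end{lemma}

\begin{proof}
The first bound is immediate from \eqref{kernel} and Lemma \ref{maximal}. For the others, partition $\bbS^n$ into cells of diameter at most $c(L\theta)^{-1}$ and measure $\sim(L\theta)^{-n}$. For two points of one cell, the coordinate systems in the definition of a family differ by a bounded linear map with bounded inverse. Expanding $m_\omega$ in a Fourier series in the coordinates of a fixed point of its cell, we can write
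\begin{align}\label{series}
m_\omega=\sum_{k\in\Z^{d+1}}c_k(\omega)m_\omega^k,\qquad|c_k(\omega)|\lesssim_N(1+|k|)^{-N}.
\end{align}
Here each $(m^k_\omega)_\omega$ is an $(L,\theta)$-family that is constant in $\omega$ on every cell, and its derivative bounds grow polynomially in $k$. For functions constant on the cells, $\|\cdot\|_{L^\infty_\omega}\lesssim(L\theta)^{nb}\|\cdot\|_{L_\omega^{1/b}}$. We conclude by applying Lemma \ref{curved} with $b=\frac12$ and \eqref{basic} with $b=1$.
\end{proof}

\begin{proposition}\label{main piece}
For all $1\leq p,q\leq\infty$, we have $\|Tf\|_p\lessapprox\theta^{2\gamma(p,q)}K^{-\alpha(p,q)}\|f\|_{L^pL^q}$.
\end{proposition}

\begin{proof}
We work in the coordinates $(a,b)=(\frac1{p'},\frac1{q'})$ and set $a_0:=\frac1{p_0}$, $a_1:=\frac1{p_0'}$, and $a_2:=\frac1{p_1'}$, so that $\frac14\leq a_0<\frac12<a_1<a_2$. The five expressions defining $\alpha$ are minimal, in order, on the convex polygons with vertices
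\begin{gather*}
(\tfrac14,\tfrac12),(\tfrac12,\tfrac12),(\tfrac12,1),(\tfrac14,1);\qquad(0,0),(\tfrac1d,0),(\tfrac12,\tfrac12),(\tfrac14,\tfrac12);\qquad(0,0),(\tfrac14,\tfrac12),(\tfrac14,1),(0,1);\\
(\tfrac12,\tfrac12),(1,1),(\tfrac12,1);\qquad(\tfrac1d,0),(1,0),(1,1),(\tfrac12,\tfrac12).
\end{gather*}
For $\gamma$, the polygons have vertices
\begin{gather*}
(a_0,\tfrac12),(a_1,\tfrac12),(a_2,a_2),(a_2,1),(a_0,1);\qquad(0,0),(a_1,0),(a_1,\tfrac12),(a_0,\tfrac12);\\
(0,0),(a_0,\tfrac12),(a_0,1),(0,1);\qquad(a_2,a_2),(1,1),(a_2,1);\qquad(a_1,0),(1,0),(1,1),(a_2,a_2),(a_1,\tfrac12).
\end{gather*}
Superimposing the two subdivisions creates no new vertices. By the Riesz--Thorin theorem for mixed norms \cite{BenP}, $\log N$ is convex, so we need only check the listed points. At ten of them, the required bound is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|l}
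$(a,b)$&$\theta^{2\gamma}K^{-\alpha}$&proved in\\\hline
$(0,0)$, $(1,1)$&$1$&\eqref{basic}\\
$(\frac12,\frac12)$, $(a_0,\frac12)$&$\theta^{n/2}K^{-1/2}$&\eqref{basic}, Lemma \ref{weighted}\\
$(\frac14,\frac12)$&$\theta^{d/4}K^{-1/2}$&Lemma \ref{four}\\
$(a_1,\frac12)$, $(a_2,a_2)$&$\theta^{n/2}$, $\ \theta^{n/2}K^{-1/p_1}$&Lemma \ref{curved}\\
$(\frac1d,0)$, $(a_1,0)$, $(1,0)$&$1$, $\ K^{n/2}$, $\ (K/\theta)^n$&Lemma \ref{Bernstein}
\end{tabular}
\end{center}
Each remaining vertex has $b=1$ and lies directly above a point of the table with the same values of $\alpha$ and $\gamma$. Since $N$ is nonincreasing in $b$, the proof is finished.
\end{proof}

\section{Summing the pieces and proof of Theorem \ref{isotropic}}\label{summing}

The Fourier transform of $\fA S$ is $\int(1+i\zeta\cdot\Gamma_\omega)^{-1}\widehat S(\zeta,\omega)\,d\omega$. The kernels of the low-frequency part $\Pi_1\fA$ have an integrable majorant independent of $\omega$, so this part maps $L^pL^1$ to $L^p$.

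For $R\geq2$, we rescale $\Pi_R\fA$ to unit frequency. Its multiplier becomes a bump function on $\{|\zeta|\sim1\}$ times $(1+iR\zeta\cdot\Gamma_\omega)^{-1}$. Decompose it smoothly and dyadically according to $|\zeta\cdot\Gamma_\omega|\sim L^{-1}$, with $1\leq L\leq R$, and then according to $|\xi^\perp|\sim\theta$, with $L^{-1/2}\leq\theta\leq1$. In both decompositions, the last piece includes all smaller values. The rescaled operator thus equals
\begin{align}\label{decomposition}
\sum_{1\leq L\leq R}\ \sum_{L^{-1/2}\leq\theta\leq1}\frac LR\,T_{L,\theta},
\end{align}
where each $T_{L,\theta}$ is associated with an $(L,\theta)$-family, with uniform constants.

\medskip
{\bf Proof of Theorem \ref{isotropic}.} The negative statement is part of Proposition \ref{necessity}. Set $s_0:=\min\{\alpha,\gamma\}\leq\frac12$. The bound in Proposition \ref{main piece} is a power of $\theta$, so it is largest at $\theta=1$ or $\theta=L^{-1/2}$. Hence $\|T_{L,\theta}\|\lesssim_\varepsilon L^{\varepsilon-s_0}$, and \eqref{decomposition} gives
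\begin{align*}
\|\Pi_R\fA S\|_p\lesssim_\varepsilon R^{\varepsilon-s_0}\|S\|_{L^pL^q}.
\end{align*}
For $s<s_0$, we may multiply by $R^s$ and sum over $R$. \qed

\section{The cone multiplier and proof of Theorem \ref{hyperbolic}}\label{multiplier}

When $L\theta^2\sim1$, the multipliers of $T_{L,\theta}$ reach the cone, and $\Pi_{R,M}$ may cut them at a finer scale than their own. For $0<\sigma\leq\frac12$, let $Q_\sigma$ have symbol $\eta((|\tau|-|\xi|)/\sigma)$ times a fixed bump function supported in $\{\frac14\leq|\zeta|\leq4\}$.

\begin{lemma}\label{fine cut}
If $L\theta^2\sim1$ and $\sigma\lesssim\theta^2$, then for all $1\leq p,q\leq\infty$,
\begin{align*}
\|Q_\sigma Tf\|_p\lesssim_\varepsilon\sigma^{-\varepsilon}\theta^{2\gamma(p,q)}(\theta^2/\sigma)^{\mu(p)}\|f\|_{L^pL^q}.
\end{align*}
\end{lemma}

\begin{proof}
We first bound $Q_\sigma$ itself by the usual square function argument; compare \cite{Mock}. Treating the halves of the cone separately, split $Q_\sigma=\sum_jQ_{\sigma,j}$ smoothly into sectors of angular width $\sigma^{1/2}$. Assigning the symbol of $Q_{\sigma,j}$ to all $\omega$ in the corresponding cell of measure $\sim\sigma^{n/2}$ produces a $(\sigma^{-1},\sigma^{1/2})$-family. Thus \eqref{SF} and Lemma \ref{weighted} give
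\begin{align*}
\|Q_\sigma h\|_{p_0}\lesssim_\varepsilon\sigma^{-\varepsilon}\Big\|\Big(\sum_j|Q_{\sigma,j}h|^2\Big)^{1/2}\Big\|_{p_0}\lesssim_\varepsilon\sigma^{-2\varepsilon}\|h\|_{p_0}.
\end{align*}
By duality and interpolation, $Q_\sigma$ has norm $O_\varepsilon(\sigma^{-\varepsilon})$ for $p_0'\leq p\leq p_0$. Together with Proposition \ref{main piece}, this proves the lemma on the strip $a_0\leq a\leq a_1$, in the coordinates used there.

The function $\mu$ is affine on each side of the strip. By interpolation and monotonicity in $b$, only the points $(0,0)$, $(1,1)$, $(1,0)$, and $(a_2,a_2)$ remain. The support of $m_\omega$ meets $O((\theta^2/\sigma)^{n/2})$ sectors, so the kernel of $Q_\sigma m_\omega(D)$ has $L^1$ norm $O((\theta^2/\sigma)^{n/2})$. Since $\mu(1)=\mu(\infty)=\frac n2$, this settles $(0,0)$ and $(1,1)$. As in Lemma \ref{Bernstein}, the expansion \eqref{series} takes us from $(1,1)$ to $(1,0)$ at the admissible cost $\theta^{-n}$.

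For $(a_2,a_2)$, let $F_C$ be as in Lemma \ref{curved}. The composition of $Q_\sigma$ with a smooth cutoff to the sector containing the spectrum of $F_C$ has norm $O_\varepsilon(\sigma^{-\varepsilon})$ on $L^{p_0}$ and $O((\theta^2/\sigma)^{n/2})$ on $L^\infty$. It follows that
\begin{align*}
\|Q_\sigma F_C\|_{p_1}\lesssim_\varepsilon\sigma^{-\varepsilon}(\theta^2/\sigma)^{\mu(p_1)}\|F_C\|_{p_1}.
\end{align*}
We apply \eqref{DEC} to the functions $Q_\sigma F_C$ and conclude with \eqref{one cap}, as before.
\end{proof}

{\bf Proof of Theorem \ref{hyperbolic}.} Again, Proposition \ref{necessity} supplies the negative statement. Let $R\geq2$ and $\sigma:=M/R$, and apply the rescaled cutoff $\eta_M-\eta_{M/2}$ to each term of \eqref{decomposition}. On the support of the multipliers of $T_{L,\theta}$,
\begin{align*}
|\xi|-|\tau|=|\xi|-|\xi\cdot\omega|+O(L^{-1}).
\end{align*}
This is $O(\theta^2)$, and it is $\sim\theta^2$ if $L\theta^2$ exceeds a large constant.

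In the latter case, the term vanishes unless $\theta^2\sim\sigma$. The cutoff then has bounded derivatives in the coordinates $(y_0,y',y_d)=(L\zeta\cdot\Gamma_\omega,\theta^{-1}\xi^\perp,\xi\cdot\omega)$. Indeed, this is clear if $\theta\sim1$, and for small $\theta$ we have $|y_d|\sim1$ and
\begin{align*}
|\xi|-|\tau|=(y_d^2+\theta^2|y'|^2)^{1/2}-|y_d|\pm y_0/L.
\end{align*}
The product is therefore another $(L,\theta)$-family. By Proposition \ref{main piece} and the bound $\alpha<1$, these terms have total norm at most a constant times
\begin{align*}
R^\varepsilon\sum_{L\leq R}\frac LR\,\sigma^\gamma(L\sigma)^{-\alpha}\lesssim R^\varepsilon\sigma^\gamma M^{-\alpha}.
\end{align*}

For the other terms, $L\theta^2\sim1$ and $\sigma\lesssim\theta^2$. The cutoff acts as $Q_\sigma-Q_{\sigma/2}$, $Q_\sigma$, or (when $\sigma=1$) the identity minus $Q_{1/2}$. By Lemma \ref{fine cut} and Proposition \ref{main piece}, each term has norm $O_\varepsilon(R^\varepsilon(R\theta^2)^{-1}\theta^{2\gamma}(\theta^2/\sigma)^\mu)$. Apart from the factor $R^\varepsilon$, the extreme values of this bound are $M^{-1}\sigma^\gamma$, at $\theta^2\sim\sigma$, and $R^{-1}\sigma^{-\mu}$, at $\theta=1$. Altogether,
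\begin{align*}
R^sM^\beta\|\Pi_{R,M}\fA S\|_p\lesssim_\varepsilon R^\varepsilon\big(R^{s-\gamma}M^{\beta+\gamma-\alpha}+R^{s-1+\mu}M^{\beta-\mu}\big)\|S\|_{L^pL^q}.
\end{align*}
Each term in parentheses is largest at $M=1$ or $M=R$. The resulting powers of $R$ are $s-\gamma$, $s+\beta-\alpha$, $s-1+\mu$, and $s+\beta-1$. All four are negative by hypothesis, so the sum over $M$ and $R$ converges. \qed

\section{Remaining questions}\label{remarks}

We have not treated the cases of equality in Theorems \ref{isotropic} and \ref{hyperbolic}. The inputs of Section \ref{tools} carry $\varepsilon$-losses, and our sums over dyadic parameters lose logarithms.

Our optimality statements concern the equation \eqref{equation}, with a hypothesis on the source alone. One may instead assume that both $f$ and $(\partial_t+\omega\cdot\nabla_x)f$ lie in $L^pL^q$. The positive results still apply. However, in the two examples of Section \ref{negative} with $\ell<R$, the solution can be much larger in $L^pL^q$ than the source. We therefore do not claim that the constraints involving $\frac2{p'}$ and $\frac d{2p'}$ are necessary under this stronger hypothesis. That hypothesis also gives the bound in $L^p$ trivially, even where $\min\{\alpha,\gamma\}<0$.

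Finally, the gain of almost half a derivative for $d\geq4$, $q=2$, and $\frac43\leq p\leq2$ is independent of Section \ref{tools}. It follows from \eqref{basic}, Lemma \ref{four}, and \eqref{decomposition} alone.

\end{document}
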